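\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\proj}{proj-}
\DeclareMathOperator{\modh}{mod-}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lotimes}{\otimes^{L}_{\Lambda}}
\newcommand{\dfn}{\textbf}

\begin{document}

\title[Derived invariance of $K$-theory]{Derived invariance of $K$-theory\\ by additivity and resolution}
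\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Dugger and Shipley that
derived equivalent rings have homotopy equivalent $K$-theory spaces.
The only results from $K$-theory that it uses are Quillen's additivity and
resolution theorems. The same argument applies to $G$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Grothendieck group of a ring can be read off from its triangulated
category of perfect complexes. The higher $K$-groups are built from more
rigid data, and Schlichting \cite{Sch} showed that in general a triangulated
category does not remember enough to determine them. Dugger and Shipley
\cite{DS} discovered that for rings nothing is lost. The purpose of this
paper is to prove their theorem with tools already available in
Quillen's original paper \cite{Q}.

\smallskip

Here are the statements, which are Theorems A--C of \cite{DS}. Write $\D_R$
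for the unbounded derived category of a ring $R$, and $\D_c(R)$ for its
subcategory of perfect complexes. No flatness or finiteness conditions
are placed on rings unless we say so.

\begin{main}\label{thm-A}
Let $R$ and $S$ be rings. If there is a triangulated equivalence
$\D_S\simeq\D_R$, then $K_*(R)\cong K_*(S)$.
\end{main}

This is a consequence of a sharper result about $K$-theory spaces.

\begin{main}\label{thm-B}
If there is a triangulated equivalence $\D_c(S)\simeq\D_c(R)$, then the
spaces $K(R)$ and $K(S)$ are homotopy equivalent.
\end{main}

It is even enough that the equivalence commute with the shift; see
Remark~\ref{rem-shift}. There is also a companion statement for the
$K$-theory of finitely generated modules.

\begin{main}\label{thm-C}
Let $R$ and $S$ be right Noetherian. If there is a triangulated equivalence
$\D_S\simeq\D_R$, or one $\D_b(\modh S)\simeq\D_b(\modh R)$, then
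$G(R)\simeq G(S)$.
\end{main}

The $K_0$ case of Theorem~\ref{thm-B} is in Rickard's paper \cite{R1}.
The $G$-theory statement for $\D_b$, and with it the case of regular rings,
goes back to Neeman \cite{N}. For general rings the argument of \cite{DS} has
three stages. One identifies $K(R)$ with the Waldhausen $K$-theory of
perfect complexes \cite[1.11.7]{TT}. One then replaces the derived equivalence
by a zig-zag of Quillen equivalences, passing through modules over a
differential graded ring. Finally, one shows that Waldhausen $K$-theory
is invariant under such a zig-zag. The last two stages can also be carried
out with Keller's differential graded Morita theory \cite{K1} and the
invariance theorems of \cite{TT,Ci,BM}. Alternatively one can quote the
theorem of the heart for weight structures on stable $\infty$-categories
\cite{F,H}. Each of these routes depends on a $K$-theory for categories with
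higher homotopical structure, and on comparison theorems for that theory.

Our proof needs none of the three stages, and it does not use Rickard's
Morita theorem. It deals with ordinary rings and bimodules, and rests on two
observations.

\medskip
{\em
\begin{enumerate}[(1)]
\item Let $T$ be the image of $S$ under the equivalence. Add some
contractible summands to $T$, and let $\Lambda$ be the ring of chain
endomorphisms of the resulting complex $U$, with no homotopies divided
out. Then $K(R)$ and $K(S)$ are both retracts of $K(\Lambda)$.
\smallskip
\item The two retractions define the same idempotent on $K(\Lambda)$.
One idempotent is the alternating sum of the terms of the complex
$\Hom_R(U,U)$, and the other is the alternating sum of its homology.
\end{enumerate}}
\medskip

Several ingredients have appeared before. The maps that bimodules induce on
$K$-theory are standard \cite[\S4]{Q}, \cite[V.3]{W}, and Keller \cite{K2} uses a
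similar calculus for cyclic homology. Under flatness hypotheses Rickard
\cite{R2} joins $R$ to $S$ directly by a complex of bimodules; the ring $\Lambda$ is
our substitute for this. The truncated endomorphism complex of a tilting
complex is familiar from Keller's work and from \cite[6.6]{DS}, although here
it serves only as a projective resolution. The thick subcategory argument
in Section~\ref{sec-technical} is the usual one of tilting theory, as in
\cite[6.4]{DS}. Chang and Tang \cite{CT} add the same contractible
summands to a presilting complex, in order to construct counterexamples about
tilting modules. Chen and Xi \cite[1.1]{CX} use Thomason--Waldhausen
localization to split $K$-theory along quotient maps like our
$\Lambda\to S$. We have not found the ring $\Lambda$ and observation (2) used
elsewhere to compare $K(R)$ with $K(S)$.

The paper \cite{DS} also constructs Quillen equivalences, and treats abelian
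categories with a set of generators. We do not reprove those further results.

\subsection{Organization}
Section~\ref{sec-bimod} explains how bimodules act on $K$-theory.
Section~\ref{sec-tilt} constructs $\Lambda$ and states the one proposition we
need about it. Theorems~\ref{thm-A} and~\ref{thm-B} are deduced in
Section~\ref{sec-proofs}, and the proposition is proved in
Section~\ref{sec-technical}. The last section, which is not needed for
these two theorems, treats $G$-theory.

\subsection{Notation and terminology}
Modules are right modules unless stated otherwise, and differentials lower
degree. The categories of finitely generated modules and of finitely
generated projectives are $\modh R$ and $\proj R$. For complexes $X$ and
$Y$ we write $\hom(X,Y)$ for the chain maps, $[X,Y]$ for their homotopy
classes, and $\Hom_R(X,Y)$ for the usual Hom complex. The last has
$\prod_k\Hom_R(X_k,Y_{k+j})$ in degree $j$. Its $0$-cycles are $\hom(X,Y)$,
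and its $j$th homology is $[\Sigma^jX,Y]$.

A complex is \dfn{perfect} if it is quasi-isomorphic to a bounded complex
in $\proj R$. We identify $\D_c(R)$ with the homotopy category of such bounded
complexes. The perfect complexes are exactly the compact objects of $\D_R$
\cite[6.4]{BN}. In particular they form a \dfn{thick} subcategory, that is,
a full triangulated subcategory closed under summands. An object
\dfn{generates} $\D_c(R)$ if no proper thick subcategory contains it; the
module $R$ is an example.

\section{$K$-theory and bimodules}\label{sec-bimod}

Let $K(\cA)$ be Quillen's $K$-theory space of an exact category $\cA$, so
that $K(R)=K(\proj R)$. Direct sum makes $K(\cA)$ a grouplike, homotopy
commutative $H$-space, and exact functors induce $H$-maps. We regard maps
up to homotopy. They can then be added and subtracted, and composition
of $H$-maps is additive in each variable. We quote two theorems, from
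\cite[\S\S3--4]{Q}; see also \cite[V.1.2, V.3.1]{W}.

\smallskip\noindent
\dfn{Additivity.} {\em If $0\to F'\to F\to F''\to0$ is an exact sequence of
exact functors $\cA\to\cB$, then $F_*=F'_*+F''_*$ as maps
$K(\cA)\to K(\cB)$.}

\smallskip\noindent
\dfn{Resolution.} {\em Let $\cA$ be a full exact subcategory of $\cB$, closed under
extensions and under kernels of admissible epimorphisms. If every object
of $\cB$ has a finite resolution by objects of $\cA$, then
$K(\cA)\to K(\cB)$ is a homotopy equivalence.}

\smallskip
A module over a ring $B$ is perfect, as a complex in degree zero, exactly
when it has a finite resolution in $\proj B$. Let $\cH(B)$ be the
category of such modules. It is closed under summands, and if two terms of a
short exact sequence lie in it then so does the third. By resolution,
$K(B)\simeq K(\cH(B))$. So an $A$-$B$-bimodule $M$ which is
\dfn{right perfect}, meaning perfect over $B$, determines a map
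\[
\br M\colon K(A)\xrightarrow{\ -\otimes_AM\ }K(\cH(B))\simeq K(B).
\]
This depends only on the isomorphism class of $M$, and $\br A=\id$.

\begin{lemma}\label{lem-calc}
Let $A$, $B$ and $C$ be rings.
\begin{enumerate}[(a)]
\item The assignment $M\mapsto\br M$ is additive on short exact sequences
of right perfect $A$-$B$-bimodules. If $E$ is a bounded complex of such
bimodules with homology only in degree zero, then $H_0E$ is right perfect and
$\br{H_0E}=\sum_j(-1)^j\br{E_j}$.
\item Let ${}_AM_B$ and ${}_BN_C$ be right perfect, with $\Tor_i^B(M,N)=0$ for
all $i>0$. Then $M\otimes_BN$ is right perfect and
$\br N\circ\br M=\br{M\otimes_BN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is additivity, since $P\otimes_A-$ is exact for
projective $P$. For the second, work inwards from the two ends of $E$ to see
that its cycles and boundaries are right perfect, and then break $E$ into
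short exact sequences.

For (b), let $\cH'\subseteq\cH(B)$ consist of the modules $L$ with
$\Tor_i^B(L,N)=0$ for all $i>0$. It contains $\proj B$ and is closed under
extensions and kernels of surjections. By resolution, the inclusions give
equivalences $K(B)\simeq K(\cH')\simeq K(\cH(B))$. The functor $-\otimes_BN$
is exact on $\cH'$. It carries a finite projective resolution of $L\in\cH'$
to a finite resolution by perfect $C$-modules, so it lands in $\cH(C)$.
We therefore have exact functors
\[
\proj A\xrightarrow{\ -\otimes_AM\ }\cH'\xrightarrow{\ -\otimes_BN\ }\cH(C).
\]
The first induces $\br M$, the second induces $\br N$, and their composite
induces $\br{M\otimes_BN}$.
\end{proof}

\section{Tilting complexes and chain endomorphisms}\label{sec-tilt}

Following Rickard \cite{R1}, call a bounded complex $T$ in $\proj R$ a
\dfn{tilting complex} if it generates $\D_c(R)$ and $[\Sigma^jT,T]=0$ for
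$j\ne0$. Fix such a complex and put $S=[T,T]$. After a shift we may assume that
$T$ is concentrated in degrees $0,\dots,n$.

For $0\le k<n$ let $I^k$ be the contractible complex
$R\xrightarrow{\id}R$ in degrees $k+1$ and $k$. Let $I^n$ be $R$, placed in
degree $n$. These are complexes of $R$-bimodules. Now define
\[
U=T\oplus I^0\oplus\dots\oplus I^{n-1},\qquad
\Lambda=\hom(U,U),\qquad V_k=\Hom_R(U_k,R).
\]
Note that $I^n$ is not among the summands added to $T$. The ring $\Lambda$
acts on $U$ from the left. So each $U_l$ is a $\Lambda$-$R$-bimodule, finitely
generated and projective over $R$, and each $V_k$ is an $R$-$\Lambda$-bimodule.

Since $U$ is homotopy equivalent to $T$, passing to homotopy classes gives a
ring surjection $\Lambda\to S$. The complex $\Hom_R(U,U)$ consists of
$\Lambda$-bimodules, with terms and homology
\begin{equation}\label{eq-end}
\Hom_R(U,U)_j\cong\bigoplus_{l-k=j}U_l\otimes_RV_k,
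\qquad
H_j\Hom_R(U,U)\cong\begin{cases}S&j=0,\\0&j\ne0.\end{cases}
\end{equation}
Everything else we need about $\Lambda$ is in the following proposition,
whose proof is postponed to Section~\ref{sec-technical}.

\begin{prop}\label{prop-key}
Let $0\le k,l\le n$.
\begin{enumerate}[(a)]
\item The right $\Lambda$-module $S$ is perfect. Moreover
$S\otimes_\Lambda S\cong S$ as $S$-bimodules, and $\Tor_i^\Lambda(S,S)=0$ for
$i>0$.
\item The right $\Lambda$-module $V_k$ is perfect. Moreover
$V_k\otimes_\Lambda U_l\cong(I^k)_l$ as $R$-bimodules, and
$\Tor_i^\Lambda(V_k,U_l)=0$ for $i>0$.
\end{enumerate}
\end{prop}

\section{Proofs of the main results}\label{sec-proofs}

\begin{theorem}\label{thm-tilt}
If $T$ is a tilting complex over $R$ and $S=[T,T]$, then $K(R)\simeq K(S)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-key} we can define maps
\begin{align*}
u&=\textstyle\sum_l(-1)^l\br{U_l}\colon K(\Lambda)\to K(R),
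& p&=\br{{}_\Lambda S_S}\colon K(\Lambda)\to K(S),\\
v&=\textstyle\sum_k(-1)^k\br{V_k}\colon K(R)\to K(\Lambda),
& r&=\br{{}_SS_\Lambda}\colon K(S)\to K(\Lambda).
\end{align*}
We compute their composites with Lemma~\ref{lem-calc}. Part (a) of the
proposition gives
\[ pr=\br{S\otimes_\Lambda S}=\id. \]
Part (b) gives
\[ uv=\sum_k(-1)^k\sum_l(-1)^l\br{(I^k)_l}=\id, \]
because the inner sum is zero for $k<n$ and is $(-1)^n\id$ for $k=n$.
Finally, each $U_l$ is projective over $R$, so \eqref{eq-end} gives
\[
vu=\sum_{k,l}(-1)^{l-k}\br{U_l\otimes_RV_k}
=\sum_j(-1)^j\br{\Hom_R(U,U)_j}
=\br{{}_\Lambda S_\Lambda}=rp.
\]
It follows that $ur\colon K(S)\to K(R)$ and $pv\colon K(R)\to K(S)$ are
homotopy inverse:
\[ (ur)(pv)=u(vu)v=\id,\qquad (pv)(ur)=p(rp)r=\id. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The module $S$ is a tilting complex over $S$, with endomorphism ring $S$. Its
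image under a triangulated equivalence $\D_c(S)\to\D_c(R)$ is therefore a
tilting complex over $R$ with endomorphism ring $S$. Apply
Theorem~\ref{thm-tilt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
An equivalence $\D_S\to\D_R$ preserves direct sums, and hence compact objects.
So it restricts to an equivalence $\D_c(S)\to\D_c(R)$, and
Theorem~\ref{thm-B} applies.
\end{proof}

\begin{remark}\label{rem-shift}
As noted in \cite[4.4]{DS}, it is enough to have an equivalence
$F\colon\D_c(S)\to\D_c(R)$ which commutes with $\Sigma$. The only new point
is that $T=F(S)$ still generates. Let $X=F(Y)$. After shifting $X$ we have
$[\Sigma^iT,X]=0$ for $i<0$ and $[X,\Sigma^iT]=0$ for $i>m$, for some
$m\ge0$. These conditions say that $Y$ can be chosen in degrees
$0,\dots,m$. If $m=0$, then $X$ is a summand of a finite sum of copies of
$T$. Otherwise $[T,X]\cong H_0Y$ is finitely generated over $S$, so there
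is a triangle $X'\to T^a\to X\to\Sigma X'$ with $[T,T^a]\to[T,X]$ onto. The long
exact sequences show that $X'$ satisfies the same conditions with $m-1$
in place of $m$. By induction, $X$ lies in the thick subcategory generated by
$T$.
\end{remark}

\section{Proof of Proposition~\ref{prop-key}}\label{sec-technical}

We begin with the reason for adding the complexes $I^k$. If $X$ is
concentrated in degrees $0,\dots,n$, then a chain map $X\to I^k$ is freely
determined by its component in degree $k$. For $k<n$, a chain map
$I^k\to X$ is freely determined by the image of $1\in(I^k)_{k+1}$. Thus
\[
V_k=\hom(U,I^k)\quad(0\le k\le n),\qquad
U_{k+1}=\hom(I^k,U)\quad(0\le k<n).
\]
In particular, evaluation gives maps of $R$-bimodules
$V_k\otimes_\Lambda U_l\to(I^k)_l$.

For $k<n$ let $e_k\in\Lambda$ be the projection onto the summand $I^k$. It is
null-homotopic, so it maps to zero in $S$. The formulas above become
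$V_k=e_k\Lambda$ and $U_{k+1}=\Lambda e_k$, and they have two consequences.
\begin{enumerate}[(i)]
\item For $k<n$ the right $\Lambda$-module $V_k$ is finitely generated and
projective. We have $V_k\otimes_\Lambda S=e_kS=0$, and evaluation identifies
$V_k\otimes_\Lambda U$ with the acyclic complex $e_kU=I^k$.
\item For $l>0$ the left $\Lambda$-module $U_l$ is finitely generated and
projective. For every $k\le n$, evaluation identifies $V_k\otimes_\Lambda U_l$
with $V_ke_{l-1}=\hom(I^{l-1},I^k)=(I^k)_l$.
\end{enumerate}

Call a right $\Lambda$-module \dfn{negligible} if it is a summand of a
finite sum of copies of $V_0,\dots,V_{n-1}$. Let $X$ be either $U$ or $I^n$.
For $j>0$ the module
\[ \Hom_R(U,X)_j\cong\bigoplus_kX_{k+j}\otimes_RV_k \]
is negligible, since $X_{k+j}=0$ unless $k<n$. Also $\Hom_R(U,X)$ has no
homology in negative degrees. For $X=U$ this is \eqref{eq-end}, and for $X=I^n$
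there are no terms in negative degrees. Hence $\Hom_R(U,X)$ is
quasi-isomorphic to its subcomplex
\begin{equation}\label{eq-trunc}
0\to\Hom_R(U,X)_n\to\dots\to\Hom_R(U,X)_1\to\hom(U,X)\to0.
\end{equation}

\begin{proof}[Proof of part (a)]
For $X=U$, the complex \eqref{eq-trunc} is a finite resolution of $S$. It has
$\Lambda$ in degree zero and negligible modules in positive degrees. By (i),
$S$ is perfect, and applying $-\otimes_\Lambda S$ to the resolution leaves only
$S$ in degree zero.
\end{proof}

\begin{proof}[Proof of part (b)]
By (i) we may assume that $k=n$. Let $\cT\subseteq\D_c(R)$ consist of those $X$
for which $\Hom_R(U,X)$ is a perfect complex of right $\Lambda$-modules and
the evaluation map
\[ \Hom_R(U,X)\Lotimes U\to X \]
is an isomorphism in $\D_R$. Here the derived tensor product is formed by
resolving the first factor over $\Lambda$. Evaluation is a natural
transformation of triangulated functors, so $\cT$ is thick.

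Let $X$ be $U$ or $I^n$. By \eqref{eq-trunc}, the cone of
$\hom(U,X)\to\Hom_R(U,X)$ is quasi-isomorphic to a bounded complex of
negligible modules. By (i), such a complex is perfect and is killed by
$-\Lotimes U$. So for these two complexes, $X\in\cT$ if and only if
\begin{equation}\label{eq-good}
\text{$\hom(U,X)$ is perfect and $\hom(U,X)\Lotimes U\to X$ is an isomorphism.}
\end{equation}
This condition holds for $X=U$, because $\hom(U,U)=\Lambda$. Since
$U\simeq T$ generates $\D_c(R)$, we get $\cT=\D_c(R)$. Hence
\eqref{eq-good} holds for $X=I^n$, where $\hom(U,X)=V_n$.

So $V_n$ has a finite resolution $P$ in $\proj\Lambda$, and the double
complex whose $l$th row is
\[
\dots\to P_1\otimes_\Lambda U_l\to P_0\otimes_\Lambda U_l\to(I^n)_l\to0
\]
has an acyclic total complex. The rows with $l>0$ are exact by (ii), so
the remaining row $l=0$ is exact too. Exactness of the $l$th row says that
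$\Tor_i^\Lambda(V_n,U_l)=0$ for $i>0$, and that evaluation
$V_n\otimes_\Lambda U_l\to(I^n)_l$ is bijective.
\end{proof}

This completes the proofs of Theorems~\ref{thm-A} and~\ref{thm-B}.

\section{The $G$-theory version}

The ring $\Lambda$ need not be Noetherian, so we use the standard
extension of $G$-theory to all rings. Let $\cM(A)$ be the exact category of
pseudo-coherent $A$-modules, that is, modules with a possibly infinite
resolution in $\proj A$. It is closed under extensions, summands, and kernels of
surjections, and it contains any module with a resolution by its objects.
Put $G(A)=K(\cM(A))$. If $A$ is right Noetherian, then $\cM(A)=\modh A$.

\begin{theorem}\label{thm-G}
If $T$ is a tilting complex over $R$ and $S=[T,T]$, then $G(R)\simeq G(S)$.
\end{theorem}

\begin{proof}
We first adapt Lemma~\ref{lem-calc} to bimodules which are perfect on both
sides. Given finitely many such bimodules ${}_AM$, consider the $L\in\cM(A)$
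with $\Tor_i^A(L,M)=0$ for all $i>0$ and each $M$ on the list. Every
sufficiently high syzygy of an object of $\cM(A)$ has this property. By
resolution, this subcategory has $K$-theory $G(A)$. On it, $-\otimes_AM$ is an
exact functor to $\cM(B)$. This defines $\br M\colon G(A)\to G(B)$,
independently of the list.

Part (a) of the lemma follows as before, using a list which contains all the
bimodules involved. In part (b), the bimodule $M\otimes_BN$ is perfect on both
sides, as one sees by resolving either factor over $B$. Use the list
$M$, $M\otimes_BN$. For $L$ in the corresponding subcategory, tensoring a
projective resolution of $L$ with $M$ gives a resolution of $L\otimes_AM$ by
modules on which the higher $\Tor^B(-,N)$ vanish. Hence
\[ \Tor_i^B(L\otimes_AM,N)\cong\Tor_i^A(L,M\otimes_BN)=0\qquad(i>0). \]
So $\br N$ can be computed on the image of $-\otimes_AM$, and (b) follows.

The proof of Theorem~\ref{thm-tilt} now applies word for word, once we
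know that its bimodules are also left perfect. This is clear for ${}_SS$
and ${}_RV_k$, and it holds for ${}_\Lambda U_l$ with $l>0$ by (ii). For
$X=U$, the terms of \eqref{eq-trunc} in positive degrees are sums of modules
$U_l\otimes_RV_k$ with $l>0$. So \eqref{eq-trunc} is also a finite
resolution of ${}_\Lambda S$ by finitely generated projectives. Finally, the
$X\in\D_c(R)$ for which $\Hom_R(X,U)$ is a perfect complex of left
$\Lambda$-modules form a thick subcategory. It contains $U$ by
\eqref{eq-end}, and therefore it contains $R$. Thus ${}_\Lambda U$ is a
perfect complex. Its quotient $U/U_0$ is perfect by (ii), so
${}_\Lambda U_0$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
By Theorem~\ref{thm-G} it is enough to produce a triangulated equivalence
$\D_c(S)\simeq\D_c(R)$. Under the first hypothesis we did this in the proof of
Theorem~\ref{thm-A}. Under the second its existence is due to Rickard
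\cite[\S8]{R1}; here is a direct argument.

Let $F\colon\D_b(\modh S)\to\D_b(\modh R)$ be an equivalence with inverse
$F'$. By symmetry, it suffices to show that $F(S)$ is perfect. Choose $m$
so that $F'(R)$ has no homology below degree $-m$. Suppose that $Y$ has no homology
in positive degrees. Then
\[ H_iF(Y)\cong\Hom(\Sigma^iF'(R),Y)=0\qquad(i>m). \]
So for $M\in\modh R$ and $i>m$, every map $\Sigma^iM\to F(Y)$ is zero, and
hence so is every map $F'(\Sigma^iM)\to Y$. Taking $Y$ to be the truncation
$\tau_{\le0}F'(\Sigma^iM)$, we find that
\[ \Hom(F(S),\Sigma^iM)\cong H_0F'(\Sigma^iM)=0\qquad(i>m). \]
Now represent $F(S)$ by a bounded below complex $P$ in $\proj R$. Choose $i>m$
above its homology, and put $M=P_i/dP_{i+1}$. The projection $P\to\Sigma^iM$ is
null-homotopic, so $d\colon M\to P_{i-1}$ is split injective. Thus $M$ is
projective, and $F(S)$ is isomorphic to the bounded complex
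$M\to P_{i-1}\to P_{i-2}\to\cdots$ in $\proj R$.
\end{proof}

\end{document}
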